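# Direction and reversal of active rectification by symmetric barriers at finite persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-propelled particles drift in a symmetric periodic potential when their speed is modulated out of phase with it. This effect was derived for sinusoidal profiles and infinitely slow reorientation. Here we treat finite reorientation rates and any symmetric single-barrier potential in which one flank carries the larger speed. At every positive temperature, tumbling rate and speed, a two-state run-and-tumble particle drifts in the direction in which it climbs the faster flank. An active Brownian particle obeys the same rule outside a compact set of speeds and rotational diffusivities, and at each rotational diffusivity its drift vanishes for at most finitely many speeds. The exceptional set cannot be removed: we construct symmetric barriers for which the drift reverses at least twice. For sinusoidal profiles at zero temperature we obtain the exact threshold, optimal phase shift and stall force at any rotational diffusivity.

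---

Symmetry decides when a ratchet can carry a current, but it rarely decides which way the current flows [1,2]. The direction can change with the temperature, the shape of the potential or the statistics of the driving noise [1,3,4]. Rigorous statements about it mostly concern limiting regimes, such as slow driving [5].

Self-propelled particles add a further control, since their speed can be patterned by light [6]. Pototsky, Hahn and Stark [7] showed that such a pattern rectifies active Brownian particles even when the barriers are symmetric. They calculated the drift for sinusoidal profiles in the adiabatic limit of frozen orientation, simulated finite rotational diffusion, and predicted the same effect for run-and-tumble particles.

Later work identified when activity landscapes fail to generate currents [8,9]. For run-and-tumble particles, Le Doussal, Majumdar and Schehr found the exact drift without thermal noise, also for a position-dependent speed [10]. With thermal noise and constant speed, there are weak-noise rate formulas [11] and a power series in the potential [12]. Active Brownian particles have been studied in a tilted washboard [13] and in asymmetric ratchets with a time-dependent speed [14]. To our knowledge, neither the direction of the drift of Ref. [7] nor the fact that it is non-zero has been established at general temperature and persistence.

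In this letter we address both questions. We prove a direction rule for run-and-tumble particles that holds for all parameters. We then show how far the rule extends to active Brownian particles, and that it can fail for them. Finally, we remove the adiabatic assumption from the zero-temperature theory of the sinusoidal model.

We consider the overdamped motion

$$\dot z=f(z)+v(z)q(t)+\xi(t),\qquad f=-\mu U',\qquad v=v_0s(z).\tag{1}$$

The potential $U$ and the profile $s\ge0$ are smooth and $L$-periodic, and $s$ has mean one. The Gaussian noise obeys $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$ with $D=\mu k_BT$. The stationary process $q$ is independent of $\xi$, and its correlations decay at a rate $\lambda$.

For a *run-and-tumble particle*, $q=\pm1$ flips at rate $\gamma$, so $\lambda=2\gamma$. For an *active Brownian particle* in $d\ge2$ dimensions, $q$ is the $z$-component of a unit vector $\mathbf p$ that diffuses with generator $-D_rA$, where $-A$ is the Laplacian on the sphere. Then $Aq=(d-1)q$, $\langle q^2\rangle=1/d$ and $\lambda=(d-1)D_r$. Reference [7] treats $d=3$.

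Trajectories driven by the same noises never cross, and a shift by $L$ maps trajectories onto trajectories. Over all starting points, the largest displacement in time $t$ is therefore subadditive, the smallest is superadditive, and they differ by at most $L$. Hence the drift $J=\lim_{t\to\infty}\langle z(t)\rangle/t$ exists and

$$|\langle z(t)-z(0)\rangle-Jt|\le L.\tag{2}$$

In particular, $J$ is continuous in $f$, $v$ and $T$, including at $T=0$.

We place a minimum of $U$ at $z=0$ and assume the *flank condition*

$$U(-z)=U(z),\qquad U'(z)\ge0,\qquad s(z)\ge s(-z)\qquad(0<z<L/2),\tag{3}$$

with both inequalities strict at some common point. The flank that a right-moving particle climbs is thus the faster one. The inequality for $s$ holds for any symmetric single-peaked profile whose peak lies on that flank. The model of Ref. [7],

$$U=U_0\sin kz,\qquad s=1+a\sin(kz+\delta),\qquad k=2\pi/L,\tag{4}$$

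satisfies (3) after a shift of origin when $U_0$, $a$ and $\sin\delta$ are positive. We write $v_{e}$ and $v_o$ for the even and odd parts of $v$. By (3), $v_e\ge v_o\ge0$ on $(0,L/2)$.

*Run-and-tumble particles:* Here the direction is fixed by the landscape alone.

**Result 1.** *Under condition (3), a run-and-tumble particle has $J>0$ for all $T,\gamma,v_0>0$. The drift is given exactly by Eqs. (6) and (7).*

Let $\rho_\pm$ be the stationary densities and $j_\pm=(f\pm v)\rho_\pm-D\rho_\pm'$ their fluxes. They obey $j_\pm'=\mp\gamma(\rho_+-\rho_-)$ and $j_++j_-=J/L$. The vector $\mathbf x=\big(\rho_+,\,(j_--j_+)/(2\sqrt{\gamma D}),\,-\rho_-\big)^{\mathsf T}$ therefore satisfies

$$\mathbf x'=B\mathbf x-\frac{J}{2DL}\mathbf w,\qquad B=\frac{vS+fS^2}{D}+\kappa X.\tag{5}$$

Here $\kappa=\sqrt{\gamma/D}$, $\mathbf w=(1,0,-1)^{\mathsf T}$, and

$$S=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad X=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.$$

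Let $G(z,z')$ be the propagator of $\mathbf x'=B\mathbf x$. Set $M_z=G(z,z-L)$ and $Z[f]=\operatorname{tr}M_z$, which does not depend on $z$. Since $f$ has mean zero, $\det M_z=1$.

Conjugation with the antidiagonal matrix with entries $(1,-1,1)$ reverses the signs of $S$ and $X$. It turns $B[-f]$ into $-B[f]^{\mathsf T}$, so $\operatorname{tr}M_z^{-1}=Z[-f]$. The characteristic polynomial then gives

$$\det(M_z-1)=Z[f]-Z[-f],\qquad \operatorname{adj}(M_z-1)=M_z+M_z^{-1}+1-Z[f].$$

Periodicity of $\mathbf x$ means $(M_z-1)\mathbf x(z)=\frac{J}{2DL}\int_{z-L}^zG(z,z')\mathbf w\,dz'$. We multiply by the adjugate and use the normalization $\int_0^L\mathbf w\cdot\mathbf x\,dz=1$. For any periodic $U$ and $v$ this yields

$$JN=L\,\big(Z[-f]-Z[f]\big),\tag{6}$$

$$N=\frac1{2D}\int_0^L\!dz\int_{z-L}^z\!dz'\;\mathbf w^{\mathsf T}\big(Z[f]-1-M_z-M_z^{-1}\big)G(z,z')\,\mathbf w.\tag{7}$$

The trace $Z$ is the partition function of a spin-1 chain with magnetic field $v/D$ and crystal field $f/D$. To find the sign of (6), we fold the chain at the minimum of $U$ and use the sum and difference of mirror spins. This idea comes from the correlation inequalities of Ginibre [15] and of Messager and Miracle-Solé [16].

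Because $B$ is symmetric, $G(0,-L/2)$ is the transpose of the propagator of $B(-z)$ over $[0,L/2]$. Thus $Z$ is a matrix element of the propagator of $B(z)\otimes1+1\otimes B(-z)$. This operator acts on functions on the grid $(S_1,S_2)\in\{-1,0,1\}^2$. Put $\sigma_\pm=S_1\pm S_2$ and $H=X\otimes1+1\otimes X$, and let $I$ be the indicator function of $\sigma_-=0$. Since $S_1^2-S_2^2=\sigma_+\sigma_-$,

$$Z[\mp f]=\Big\langle I\Big|\,\mathcal P\exp\int_0^{L/2}\!\Big[\kappa H+\frac{v_e\sigma_++v_o\sigma_-\pm\mu U'\sigma_+\sigma_-}{D}\Big]dz\,\Big|I\Big\rangle,\tag{8}$$

where $\mathcal P$ orders the factors in $z$.

Call a function $\varphi$ on the grid *admissible* if it is even or odd in each of $\sigma_+$ and $\sigma_-$, and non-negative on the quadrant $\sigma_\pm\ge0$. The function $I$ is admissible, and multiplication by $\sigma_\pm$ preserves admissibility.

The hopping operator $H$ preserves it too. It commutes with both reflections, and each hop changes $\sigma_+$ and $\sigma_-$ by $\pm1$. A hop can therefore leave the quadrant only from a point where one of these variables is zero. If $\varphi$ is odd in that variable, $H\varphi$ vanishes at that point. If it is even, the value outside the quadrant equals a value inside.

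Finally, $\langle I|\varphi\rangle\ge0$ for admissible $\varphi$, since this sum vanishes unless $\varphi$ is even in both variables. So every term in the expansion of (8) with the upper sign is non-negative.

The difference $Z[-f]-Z[f]$ is twice the sum of the terms of odd order in $U'$. One of them contains $\langle I|\sigma_+H\sigma_-(\sigma_+\sigma_-)H|I\rangle=16$. Its coefficient is a positive multiple of $v_0^2$, because $U'$, $v_o$ and $v_e$ are positive on a common interval. Hence

$$Z[-f]-Z[f]\ge Cv_0^2,\tag{9}$$

with $C>0$ independent of $v_0$.

By (6) and (9), $N\neq0$ for all $v_0>0$. At $v_0=0$ we have $B\mathbf w=(f/D)\mathbf w$, which gives

$$N=\frac{Z-3}{D}\int_0^Le^{-U/k_BT}dz\int_0^Le^{U/k_BT}dz.$$

This is positive: the expansion of $Z$ in $\kappa$ starts with $3$, has no negative terms, and has a positive term of second order. By continuity $N>0$ for all $v_0\ge0$, which proves Result 1.

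*Active Brownian particles:* For a continuous orientation there is no finite transfer matrix. Rectification nevertheless persists at every temperature and rotational diffusivity.

**Result 2.** *Assume (3), $s>0$ and $T>0$. There is a compact subset of the open quadrant $0<v_0,D_r<\infty$ outside which an active Brownian particle has $J>0$. For each $D_r$ the drift vanishes for at most finitely many $v_0$, and for each $v_0$ it vanishes for at most finitely many $D_r$. Moreover,*

$$J\to L\,\frac{\int_0^Lf\,s^{-2}\,dz}{\big(\int_0^Ls^{-1}dz\big)^2}>0\qquad\text{as }v_0\to\infty\text{ with }v_0^2/D_r\to\infty.\tag{10}$$

For the model (4), the limit (10) equals $k\mu aU_0\sin\delta/\sqrt{1-a^2}$. Reference [7] obtained this value for $T=0$ and $D_r\to0$. It therefore holds at every $T>0$ and $D_r$.

The proof rests on two exact identities. Let $\mathcal L_U=D\partial_z^2+f\partial_z$, so that the full generator is $\mathcal L=\mathcal L_U+v_0qs\,\partial_z-D_rA$. In the stationary state, $\langle\mathcal L\varphi\rangle=0$ for periodic $\varphi$, and $J=\langle\mathcal Lh\rangle$ whenever $h(z+L)=h(z)+L$.

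First take $h'\propto e^{U/k_BT}$. Then $\mathcal L_Uh=0$ and $J=v_0\langle qsh'\rangle$. Let $\langle\cdot\rangle_{\rm eq}$ be the Boltzmann average, and let $\chi_\lambda$ be the periodic solution of

$$(\lambda-\mathcal L_U)\chi_\lambda=sh'-\langle sh'\rangle_{\rm eq},\qquad\langle\chi_\lambda\rangle_{\rm eq}=0.$$

From $\langle\mathcal L(q\chi_\lambda)\rangle=0$ and $\langle q\rangle=0$ we obtain

$$J=v_0^2\,\langle q^2s\chi_\lambda'\rangle.\tag{11}$$

The same derivation holds for run-and-tumble particles, which lets us transfer the bound (9). Choosing instead a function with derivative proportional to $1/s$ gives

$$J=\frac LY\,\big\langle f/s+D(1/s)'\big\rangle,\qquad Y=\int_0^L\frac{dz}s.\tag{12}$$

In Sec. I of the supplementary material we use (11) and (12) to show that $J$ is eventually positive along every sequence $(v_0,D_r)$ that leaves all compact subsets of the quadrant. We derive (10) there as well.

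It remains to count the zeros. The operator $\mathcal L$ is elliptic on a compact connected manifold, has $0$ as a simple isolated eigenvalue, and depends linearly on $v_0$ and $D_r$. So $J$ is real-analytic in the quadrant. Along a line of constant $D_r$ or constant $v_0$ it is positive near both ends, and therefore has finitely many zeros. This proves Result 2.

If $s$ has zeros, as for $a=1$, only the part of the proof with $v_0\to\infty$ is lost. The statement at fixed $v_0$ remains true. At fixed $D_r$, the drift is positive for small $v_0$ and its zeros are isolated.

*Current reversal with symmetric barriers:* In Ref. [7] the current is reversed by competition with an asymmetric potential. At finite rotational diffusion it can reverse without one.

**Result 3.** *For every $d\ge2$ there are a potential and a symmetric single-peaked profile $s>0$ satisfying (3), and values $T,D_r,v_0>0$, for which an active Brownian particle has $J<0$.*

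The compact set in Result 2 therefore cannot be dispensed with. In this landscape the drift changes sign at least twice as $v_0$ increases, and at least twice as $D_r$ increases. By Result 1, run-and-tumble particles with the same speed, temperature and persistence time drift the other way.

The barrier consists of a broad step, a flat terrace and a second, narrow step. The speed is raised on the terrace of one flank, which brings the two steps on that flank closer in travel time. To third order in the potential, we find that the narrow step is a stronger obstacle when it lies close to the edge of the broad one. The faster flank is then the harder one to climb. Sections II and III of the supplementary material give the proof.

*Sinusoidal profiles at zero temperature:* For the model (4) at $T=0$ there are no exceptions to the rule. We allow for a load by adding a constant $f_0$ to $f$, and we write $F=k\mu U_0>0$.

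**Result 4.** *Let $T=0$, $0<a<1$ and $\sin\delta>0$. The following hold for an active Brownian particle at every $D_r>0$.*

*(i) For $f_0=0$, the drift is positive if*

$$v_0^2(1-a^2)+2v_0aF\sin\delta>F^2,\tag{13}$$

*and zero otherwise. It depends on $\delta$ only through $\sin\delta$ and increases strictly with $\sin\delta$ where it is positive. Hence $\delta=\pi/2$ is optimal.*

*(ii) If $v_0^2(1-a^2)>F^2(1-a^2\sin^2\delta)$, then $J$ has the sign of $f_0+aF\sin\delta$ for every $f_0$. The stall force is exactly $akU_0\sin\delta$, independent of $v_0$ and $D_r$.*

Put $x=kz+\delta-\pi/2$, $c=F\sin\delta$ and $b=\sqrt{1-a^2}$. Equation (1) becomes

$$\dot x/k=v_0q(1+a\cos x)+f_0-c\cos x+F\cos\delta\,\sin x.$$

Möbius maps of the circle preserve equations of this form [17]. We use the one defined by

$$\cos y=\frac{a+\cos x}{1+a\cos x},\qquad\sin y=\frac{b\sin x}{1+a\cos x},$$

for which $dy/dx=b/(1+a\cos x)$. It gives

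$$\dot y/k=bv_0q+\frac{f_0+ac}{b}-\frac{c+af_0}{b}\cos y+F\cos\delta\,\sin y.$$

After a shift of $y$ this reads

$$\dot y/k=uq+m-R\cos y,\qquad u=bv_0,\quad m=\frac{f_0+ac}b,\quad R^2=m^2+F^2-f_0^2,\tag{14}$$

and $J=\langle\dot y\rangle/k$. The modulated swimmer is thus exactly equivalent to an unmodulated one in a tilted washboard, the system of Ref. [13].

We need a comparison principle for $\dot y/k=uq+g(y)$. If $g_1\le g_2$, solutions driven by the same $q$ stay ordered, so $J_1\le J_2$. The inequality is strict if the mean velocities at frozen $q=1$ differ.

To see this, note that solution 2 then gains a full period on solution 1, from any common starting point, if $q$ stays close enough to $1$ for long enough. In a sufficiently long fixed time interval this has a probability bounded away from zero, uniformly in the initial orientation. By ordering and periodicity, a full period once gained is never lost. The mean lead therefore grows linearly in time.

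The map $(y,q)\to(\pi-y,-q)$ shows that $J$ is odd in $m$ at fixed $R$. If $u+|m|\le R$, the particle is pinned. If $u+|m|>R$, comparison with $m=0$ shows that $J$ has the sign of $m$, because the frozen velocity for $m\geq0$ is $[(u+m)^2-R^2]_+^{1/2}$. The condition $u+|m|>R$ is equivalent to

$$u^2+2u|m|+f_0^2>F^2.\tag{15}$$

For $f_0=0$ this is (13). In that case the force $m-\sqrt{F^2+m^2}\cos y$ increases with $m$ at every $y$. The frozen velocity $[u^2+2um-F^2]_+^{1/2}$ increases strictly where it is positive. This proves (i).

The hypothesis of (ii) reads $u^2+a^2c^2>F^2$, and it implies $v_0>F\geq ac$. Since $f_0^2=(bm-ac)^2\ge a^2c^2-2b|m|ac$, inequality (15) holds for every $f_0$. This proves (ii).

To summarize, symmetric barriers rectify self-propelled particles well beyond the adiabatic limit and for general shapes. Two-state run-and-tumble particles always move in the direction in which they climb the faster flank. Active Brownian particles do so outside a compact range of speeds and rotational diffusivities, and inside that range they can reverse. The sinusoidal model has a stall force at $T=0$ that depends on neither speed nor persistence, which could be tested with light-activated colloids [6].

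Two questions remain open. We have not decided whether the exceptional set of Result 2 is empty for the particular profiles (4) at $T>0$. Also, Result 3 is an existence statement, and we have not estimated how large the reversed drift can be.

---

# Supplementary material

## I. Limiting regimes of the active Brownian particle

*Frozen orientation.* For fixed $q>0$, the standard formula for a tilted periodic potential [1] gives the mean velocities

$$V(\pm q)=\pm\frac{LD\,(1-e^{-qv_0L/D})}{\tau_\pm},\qquad\tau_\pm=\int_0^L\!dz\int_z^{z+L}\!dz'\,e^{-E+\alpha\mp\beta}.$$

For $V(-q)$ we have reflected $z$. The exponents are

$$E=\frac qD\int_z^{z'}v_e,\qquad\alpha=\frac{U(z')-U(z)}{k_BT},\qquad\beta=\frac qD\int_z^{z'}v_o.$$

The map $(z,z')\to(-z',-z)$ preserves $E$ and, modulo $L$, the domain of integration. It reverses $\alpha$ and $\beta$. We may therefore replace $e^{\alpha\mp\beta}$ by $\cosh(\alpha\mp\beta)$, and

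$$\tau_--\tau_+=2\iint e^{-E}\sinh\alpha\,\sinh\beta\;dz\,dz'.$$

Both $U$ and $\int_0^zv_o$ are even, periodic and non-decreasing on $[0,L/2]$. Thus $\alpha\beta\ge0$ everywhere, and by (3) the inequality is strict on an open set. It follows that

$$V(q)+V(-q)>0,\qquad\liminf_{v_0\to0}\frac{V(1)+V(-1)}{v_0^2}>0.\tag{S1}$$

*Weak propulsion.* Expand $\chi_\lambda$ in the eigenfunctions of $-\mathcal L_U$ with eigenvalues $\omega_n>0$. The factors $(1+\lambda)/(\lambda+\omega_n)$ are uniformly bounded and the data are smooth. So $(1+\lambda)\chi_\lambda'$ is continuous in $\lambda\in[0,\infty]$ in the supremum norm, with limit $(sh')'$ at $\lambda=\infty$.

Apply (11) to a run-and-tumble particle with $2\gamma=\lambda$ and let $v_0\to0$. The position law tends to the Boltzmann law, so $J/v_0^2\to\langle s\chi_\lambda'\rangle_{\rm eq}$. By (6), (9) and the continuity of $N$, this limit is positive. For $\lambda=0$ we use instead an equal mixture of frozen $q=\pm1$ together with (S1). Hence

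$$\langle s\chi_\lambda'\rangle_{\rm eq}>0\qquad(0\le\lambda<\infty).\tag{S2}$$

*The four regimes.* Take a sequence $(v_0,D_r)$ that leaves every compact subset of the quadrant, and put $K=v_0^2/(d\lambda)$. Along a subsequence, $v_0$, $\lambda$, $K$ and $v_0/\lambda$ converge in $[0,\infty]$. The state space is compact, so we may also assume that the stationary law converges weakly. Its orientation marginal is always uniform. It suffices to show that $J>0$ eventually along each such subsequence.

We use two consequences of stationarity. First, suppose that $\lambda\to\infty$ and $v_0/\lambda\to0$. Dividing $\langle\mathcal L\varphi\rangle=0$ by $D_r$ shows that the limit law annihilates $A\varphi$ for every $\varphi(z,\mathbf p)$. So $z$ and $\mathbf p$ become independent. Second, for periodic $\varphi(z)$, the test function $\varphi+v_0qs\varphi'/\lambda$ gives

$$\langle\mathcal L_U\varphi\rangle+dK\langle q^2s(s\varphi')'\rangle+\frac{v_0}\lambda\langle q\,\mathcal L_U(s\varphi')\rangle=0.\tag{S3}$$

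The following four cases cover all subsequences.

(a) *$v_0\to0$ with $\lambda$ bounded.* The limit law is the product of the Boltzmann law and the uniform law. By (11) and (S2), $J/v_0^2$ has a positive limit.

(b) *$\lambda\to0$ while $v_0$ has a finite positive limit.* Given $\mathbf p$, the limit law is the stationary law at frozen $q$. Thus $J=\langle f+vq\rangle\to\langle V(q)\rangle$, which is positive by (S1).

(c) *$\lambda\to\infty$ with $K$ bounded.* Then $v_0/\lambda\to0$. By (S3), the limiting position law $n$ is stationary for $\mathcal L_K=\mathcal L_U+Ks\partial_zs\partial_z$, with $K$ at its limiting value. Equation (11) gives

$$J/K\to\int_0^Ln\,s(sh')'\,dz.$$

If $K\to0$, then $n\propto e^{-U/k_BT}$. The integral is then a positive multiple of $\int_0^Ls^2U'dz$, which is positive by (3).

Otherwise the integral equals $K^{-1}\int n\,\mathcal L_Kh\,dz$, which is $K^{-1}$ times the drift of the diffusion $\mathcal L_K$. As for any Büttiker–Landauer ratchet [1,18], this drift has the sign of

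$$\int_0^L\frac{f+Kss'}{D+Ks^2}\,dz=\int_0^{L/2}\mu U'(z)\left[\frac1{D+Ks(-z)^2}-\frac1{D+Ks(z)^2}\right]dz>0.$$

(d) *$v_0\to\infty$ and $K\to\infty$.* Let $y=\int dz/s$, so that $\partial_y=s\partial_z$. We show that $y$ is uniformly distributed in the limit.

If $v_0/\lambda\to0$, dividing (S3) by $K$ gives $\langle\partial_y^2\varphi\rangle=0$ for all $\varphi$, which proves the claim.

Otherwise $D_r/v_0\to\ell<\infty$, and the limit law is stationary for $q\partial_y-\ell A$. For a non-zero Fourier mode $e^{i\omega y}$, let $\psi(\mathbf p)$ be its conditional mean given $\mathbf p$. It is a bounded weak solution of $(\ell A-i\omega q)\psi=0$. If $\ell=0$, this forces $\psi=0$ almost everywhere. If $\ell>0$, then $\psi$ is smooth. Pairing with $\psi$ and taking the real part shows that $\psi$ is constant, so again $\psi=0$.

The position law therefore tends to $dz/(Ys)$. Inserting this in (12) gives (10), since $(1/s)(1/s)'$ integrates to zero. The limit is positive by (3).

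## II. Third-order drift for slow rotational diffusion

At $T=0$, the coordinate $y=\int dz/v$ brings (1) to the form

$$\dot y=q+\varepsilon g(y),\qquad\varepsilon g=f/v.\tag{S4}$$

We take $g=\sum_kg_ke^{iky}$ smooth, real and $2\pi$-periodic, with $g_0=0$. From here on, $k,l,n$ denote non-zero integers. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the uniform law on the sphere, with the inner product conjugate-linear in its first argument. Define the symmetric trilinear form

$$\mathcal C(g,g^{(1)},g^{(2)})=\sum_{k+l+n=0}\Gamma\,g_kg^{(1)}_lg^{(2)}_n,\qquad\Gamma=\frac{|kln|^{1/3}}{\max(|k|,|l|,|n|)^{2/3}}.$$

We show that, for a constant $C_d>0$,

$$\langle\dot y\rangle=\varepsilon^3J_3+O(\varepsilon^4)\ \text{ at fixed }D_r\le1,\qquad\lim_{D_r\to0}D_r^{1/3}J_3=C_d\,\mathcal C(g,g,g).\tag{S5}$$

The tools are a corrector expansion [19] and an Airy layer at $q=0$, as familiar from diffusion in shear flows.

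*Resolvent bound.* Let $(D_rA-ikq)\psi=\varphi$ with $\|\psi\|=1$ and $\|\varphi\|=\nu$. The real part of the pairing with $\psi$ and the imaginary part of the pairing with $q\psi$ give

$$D_r\|\nabla\psi\|^2\le\nu,\qquad\|q\psi\|^2\le\nu+\sqrt{D_r\nu}.$$

Integrating the identity $\operatorname{div}(q\nabla q)=1-dq^2$ against $|\psi|^2$ gives

$$1\le d\|q\psi\|^2+2\|q\psi\|\,\|\nabla\psi\|.$$

These three inequalities are incompatible if $\nu\le c_0D_r^{1/2}$ for a small enough constant $c_0$. The operator has Fredholm index zero, so it is invertible, and uniformly in $k$

$$\|(D_rA-ikq)^{-1}\|\le c_0^{-1}D_r^{-1/2}.\tag{S6}$$

*Expansion in $\varepsilon$.* Let $\mathcal L_0=q\partial_y-D_rA$. By (S6) and elliptic regularity, $\mathcal L_0\varphi=\phi$ has a smooth solution for every smooth $\phi$ of mean zero. We solve successively

$$\mathcal L_0\varphi_1=-g,\qquad\mathcal L_0\varphi_2=J_2-g\,\partial_y\varphi_1,\qquad\mathcal L_0\varphi_3=J_3-g\,\partial_y\varphi_2,$$

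where the constants $J_2$ and $J_3$ make the right-hand sides mean-free. Since $\mathcal L_0(y+q/\lambda)=0$,

$$(\mathcal L_0+\varepsilon g\partial_y)\big(y+q/\lambda+\varepsilon\varphi_1+\varepsilon^2\varphi_2+\varepsilon^3\varphi_3\big)=\varepsilon^2J_2+\varepsilon^3J_3+\varepsilon^4g\,\partial_y\varphi_3.$$

Hence $\langle\dot y\rangle=\varepsilon^2J_2+\varepsilon^3J_3+O(\varepsilon^4)$.

Let $\psi_k=(D_rA-ikq)^{-1}1$, which satisfies $\psi_{-k}(q)=\psi_k(-q)=\overline{\psi_k(q)}$. The Fourier coefficients of $\varphi_1$ are $g_k\psi_k$. So $J_2=\sum_kik|g_k|^2(1,\psi_k)=0$, because $(1,\psi_k)$ is even in $k$. One further step gives

$$J_3=\sum_{k,l}kl\,g_kg_lg_{-k-l}\,(\psi_l,\psi_k).\tag{S7}$$

*The limit $D_r\to0$.* Put $\eta=D_r^{1/3}$ and

$$\Psi_k(q)=\int_0^\infty e^{ikqt-D_rk^2t^3/3}\,dt.$$

This function solves $(-D_r\partial_q^2-ikq)\Psi_k=1$. With $w=\eta|k|^{-1/3}$ it equals $\Theta(\pm q/w)/(|k|w)$, where $\Theta(x)=\int_0^\infty e^{ixt-t^3/3}dt$. Integration by parts gives $|\Theta^{(j)}(x)|\le C(1+|x|)^{-j-1}$ for $j\le2$. Therefore $\Psi_k$, $q\Psi_k'$ and $q^2\Psi_k''$ all have norm $O(\eta^{-1/2})$, uniformly in $k$.

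On functions of $q$, $A=-(1-q^2)\partial_q^2+(d-1)q\partial_q$. Thus

$$(D_rA-ikq)(\Psi_k-\psi_k)=D_r\big[q^2\Psi_k''+(d-1)q\Psi_k'\big],$$

and (S6) gives $\|\Psi_k-\psi_k\|=O(D_r^{1/2}\eta^{-1/2})$. So $\eta(\psi_l,\psi_k)$ is uniformly bounded and has the same limit as $\eta(\Psi_l,\Psi_k)$.

Rescaling $q$ by $\eta$ shows that this limit is the density of $q$ at $0$ times $\eta\int_{\mathbb R}\overline{\Psi_l}\Psi_k\,dq$. By Plancherel's theorem, the integral vanishes for $kl<0$. For $kl>0$,

$$\eta\int_{\mathbb R}\overline{\Psi_l}\Psi_k\,dq=\frac{2\pi}{kl}\int_0^\infty e^{-t^3(1/|k|+1/|l|)/3}\,dt=\frac{\rm const}{kl}\Big(\frac{kl}{|k+l|}\Big)^{1/3}.$$

The last factor is $\Gamma$. Every triple with $k+l+n=0$ contains exactly one pair of equal sign. Dominated convergence in (S7) now proves (S5).

## III. A landscape with reversed drift

*A broad step and a narrow one.* Let $g^*$ be $-1$ on $(-2,-1)$, $+1$ on $(1,2)$, and zero elsewhere in $[-\pi,\pi]$. It has jumps $\sigma_e=\pm1$ at the edges $y_e\in\{\pm1,\pm2\}$, so

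$$g^*_k=\frac1{2\pi ik}\sum_e\sigma_ee^{-iky_e}.$$

Let $\theta\ge0$ be a non-zero, even, smooth bump supported in $(-\frac12,\frac12)$, with Fourier transform $\hat\theta$. Put $\theta_{r,y_0}(y)=r^{-1}\theta((y-y_0)/r)$, extended periodically, and $P_r(y_0)=\mathcal C(g^*,g^*,\theta_{r,y_0})$. With $W(k,l)=-\Gamma/(kl)$,

$$P_r(y_0)=\frac1{8\pi^3}\sum_{e,e'}\sigma_e\sigma_{e'}\sum_{k,l}W(k,l)\,\hat\theta\big(r(k+l)\big)\,e^{ik(y_0-y_e)+il(y_0-y_{e'})}.\tag{S8}$$

The function $W$ extends to real arguments and is homogeneous of degree $-5/3$. It obeys

$$|W(\alpha,\beta)|\le\min(|\alpha|,|\beta|)^{-2/3}\max(|\alpha|,|\beta|)^{-1}.$$

This bound decreases in $|\alpha|$ and $|\beta|$, and its product with $(1+|\alpha+\beta|^2)^{-1}$ is integrable. After multiplication by $r^{1/3}$, the inner sums in (S8) are therefore dominated Riemann sums of mesh $r$.

If $y_0-y_e$ or $y_0-y_{e'}$ stays away from $2\pi\mathbb Z$, such a sum tends to zero as $r\to0$. This follows by cutting off the integrable singularities and tails and then summing by parts. In particular $r^{1/3}P_r(\frac12)\to0$.

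For $y_0=-1+r$, only the term with $y_e=y_{e'}=-1$ survives. Integrating first along the lines $\alpha+\beta=\omega$ gives

$$\lim_{r\to0}r^{1/3}P_r(-1+r)=\frac{\mathcal I}{8\pi^3}\int_{\mathbb R}|\omega|^{-2/3}\hat\theta(\omega)e^{i\omega}\,d\omega,\qquad\mathcal I=\int_{\mathbb R}W(\alpha,1-\alpha)\,d\alpha.$$

The integral over $\omega$ is positive, because the Fourier transform of $|\omega|^{-2/3}$ is a positive multiple of $|y|^{-1/3}$. The constant is

$$\mathcal I=2\int_1^\infty\alpha^{-4/3}(\alpha-1)^{-2/3}d\alpha-\int_0^1[\alpha(1-\alpha)]^{-2/3}d\alpha=6-\mathrm B(\tfrac13,\tfrac13),$$

where $\mathrm B$ is Euler's beta function. On $(0,1)$ we have $[\alpha(1-\alpha)]^{-2/3}<\alpha^{-2/3}+(1-\alpha)^{-2/3}$, and the right-hand side integrates to $6$. So $\mathcal I>0$, and we can fix a small $r$ with

$$P_r(-1+r)>P_r(\tfrac12).\tag{S9}$$

Now smooth $g^*$ with an even non-negative mollifier of width much smaller than $r$. The sum (S8) converges absolutely, so (S9) persists. The smoothed $g^*$ is odd, so $\mathcal C(g^*,g^*,g^*)=0$. For

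$$g=g^*+\zeta\,(\theta_{r,1/2}-\theta_{r,-1+r})$$

and small $\zeta>0$ we obtain

$$\mathcal C(g,g,g)=3\zeta\big[P_r(\tfrac12)-P_r(-1+r)\big]+O(\zeta^2)<0.$$

By (S5), $\langle\dot y\rangle<0$ if we choose first $D_r$ and then $\varepsilon$ small enough.

*Return to the physical coordinate.* The force $g$ vanishes on a short terrace between the edge at $y=-1$ and the narrow step centred at $-1+r$. Let $v(y)$ be $1$ plus a smooth, symmetric, single-peaked bump of area $\frac12-r$ supported in this terrace. Define $z$ by $dz=v\,dy$, and set $f=\varepsilon gv=\varepsilon g$. Then (1) at $T=0$ is exactly (S4), so $J<0$.

In the coordinate $z$, each narrow step is centred at distance $\frac12$ from the edge of the neighbouring broad step. Hence $f$ is odd about the middle of the barrier and has mean zero. It derives from a symmetric periodic potential with one barrier per period. The speed is symmetric about its single peak, which lies on the flank that rises to the right, and it is constant away from that peak.

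Finally, measure $z$ from the middle of the valley and add a small positive multiple of $-\cos(2\pi z/L)$ to $U$. This makes both inequalities in (3) strict at the peak of $v$. Choose also a small $T>0$. By the continuity that follows from (2), $J$ remains negative. This proves Result 3.
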